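\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{claim}[thrm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\covm}{\mathrm{cov}(\mathcal M)}
\DeclareMathOperator{\fp}{FP}
\DeclareMathOperator{\fs}{FS}

\begin{document}

\title[Strongly Productive Ultrafilters on Groups]{Strongly productive ultrafilters on nonabelian groups, sparseness, and the trivial products property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez Bret\'on proved that nonprincipal strongly summable ultrafilters on abelian groups are sparse and have the trivial sums property. We extend the second conclusion to all virtually solvable groups, and the first to a class of them that includes the abelian groups, the polycyclic groups and the solvable linear groups of characteristic other than $2$. We then show that neither conclusion extends to all groups. Assuming $\covm=\mathfrak c$, a strongly productive idempotent on a countable group can be a nontrivial product. Assuming $\ch$, a strongly productive idempotent on a countable torsion-free group can fail to be sparse.
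\end{abstract}
\maketitle

\section{Introduction}

Hindman's finite sums theorem remains true in noncommutative groups, as long as products are formed in the order of the indices. Strongly productive ultrafilters choose the sequences given by this theorem coherently, for all colourings at once. On abelian groups this makes them very rigid, and the purpose of this paper is to find out how much of that rigidity is due to commutativity.

For a discrete group $G$ we write $\beta G$ for the space of ultrafilters on $G$, and $G^*$ for the nonprincipal ones. The closure of $A\subseteq G$ is $\overline A=\{p\mid A\in p\}$. The operation
\[
pq=\{A\subseteq G\mid\{g\in G\mid g^{-1}A\in q\}\in p\}
\]
makes $\beta G$ a compact right topological semigroup. In such a semigroup every left (right) ideal contains a minimal one, and each of these contains an idempotent. Also, $gp\neq hp$ for distinct $g,h\in G$. For these facts see \cite{hs}. We write $f(p)$ for the image of $p$ under a function $f$; if $f$ is injective on $A$, then $p\mapsto f(p)$ is injective on $\overline A$. Natural numbers are von Neumann ordinals, and $A^+$ stands for $A\cup\{1\}$. The hypothesis $\covm=\mathfrak c$, a consequence of $\ch$, is Martin's Axiom for countable partial orders.

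Given a finite or infinite sequence $\vec x$ in $G$ and a finite set $a$ of indices, $x_a$ is the product of the $x_n$, $n\in a$, in increasing order of $n$. The set of all $x_a$ with $a\neq\varnothing$ is $\fp(\vec x)$, or $\fs(\vec x)$ in additive notation.

\begin{definition}
Let $p\in G^*$.
\begin{enumerate}[(i)]
\item $p$ is \textbf{strongly productive} if it has a base of sets of the form $\fp(\vec x)$.
\item $p$ is \textbf{sparse} if for each $A\in p$ there are a sequence $\vec x$ and a subsequence $\vec y$, which omits infinitely many of the values of $\vec x$, with $\fp(\vec x)\subseteq A$ and $\fp(\vec y)\in p$.
\item An idempotent $p$ has the \textbf{trivial products property} if whenever $q,r\in G^*$ and $qr=p$, there is an $h\in G$ with $q=ph^{-1}$ and $r=hp$.
\end{enumerate}
\end{definition}

On abelian groups one says \emph{strongly summable} and \emph{trivial sums property}. Hindman, Protasov and Strauss \cite{hps} showed that strongly summable ultrafilters are idempotent. After work of Krautzberger \cite{kr} and of Hindman, Stepr\=ans and Strauss \cite{hss}, Fern\'andez Bret\'on \cite{fb} proved that on every abelian group they are sparse and have the trivial sums property.

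Less is known without commutativity. Hindman and Legette Jones \cite{hj} constructed, under Martin's Axiom, particular idempotents on free semigroups and free groups that are only trivially products. Fern\'andez Bret\'on and Lupini \cite{fl} proved that strongly productive ultrafilters on virtually solvable groups are idempotent. They also proved that on the free semigroup with countably many generators, those satisfying a stronger hypothesis (the \emph{very} strongly productive ones) are sparse. As far as we know, it had not been decided whether either half of the theorem of \cite{fb} holds in all groups.

Section 2 extends that theorem. On a virtually solvable group every strongly productive $p\in G^*$ has the trivial products property, and it is sparse under a restriction on involutions (Corollary~\ref{solvable}). On free semigroups both conclusions hold with no extra hypothesis. The rest of the paper shows that, for arbitrary groups, neither conclusion is a theorem of $\zfc$. The abelian proof rests on colourings that forbid unexpected relations among finite sums. Section 3 provides a way of making prescribed relations unavoidable instead. Section 4 uses it to refute the trivial products property under $\covm=\mathfrak c$ (Theorem~\ref{nontrivial}), and Sections 5 and 6 use it to refute sparseness under $\ch$ (Theorem~\ref{nonsparse}). We do not know whether the restriction on involutions can be dropped, or whether the two conclusions hold in free groups. Our examples are idempotent, so they do not decide whether all strongly productive ultrafilters on groups are.

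\section{Abelian quotients and solvable groups}

A sequence $\vec w$ in an abelian group has \textbf{2-uniqueness of finite sums} if the finite sums $\sum\varepsilon_nw_n$ with $\varepsilon_n\in\{0,1,2\}$ determine their coefficients. We need the following known results.

\begin{thrm}\label{abelian}
Let $u$ be a nonprincipal strongly summable ultrafilter on an abelian group $\Lambda$, and let $\Lambda_2$ be the set of elements of order $2$.
\begin{enumerate}[(i)]
\item $u$ is sparse and has the trivial sums property.
\item If $\Lambda_2\notin u$, then $\fs(\vec w)\in u$ for some $\vec w$ with 2-uniqueness.
\item If $\vec w$ has 2-uniqueness and $\fs(\vec w)\in u$, then $\fs(\vec w\upharpoonright M)\in u$ for some coinfinite $M\subseteq\omega$.
\end{enumerate}
\end{thrm}

Parts (i) and (ii) are the main results of \cite[Section 3]{fb}. For (iii), the map $\sum_{n\in a}w_n\mapsto a$ sends $u$ to a union ultrafilter \cite[Section 2]{fb}, and every union ultrafilter has a member whose union is coinfinite \cite[Th. 4]{kr}.

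The next theorem lifts these facts along a homomorphism. For idempotence this was done in \cite{fl}.

\begin{thrm}\label{lifting}
Let $p\in G^*$ be strongly productive, let $H\in p$ be a subgroup, and let $\lambda:H\to\Lambda$ be a homomorphism to an abelian group such that $u=\lambda(p)$ is nonprincipal. Then $p$ is idempotent and has the trivial products property. If $\Lambda_2\notin u$, then $p$ is sparse.
\end{thrm}

\begin{proof}
The ultrafilter $u$ is strongly summable. Let $Y=\Lambda_2$ if this set is in $u$, and otherwise let $Y=\fs(\vec w)$ as in Theorem~\ref{abelian}(ii). The sets $X=\fp(\vec x)\in p$ with $X\subseteq\lambda^{-1}[Y]$ form a base of $p$; fix one. In the first case the $\lambda(x_n)$ are linearly independent over $\mathbb F_2$. In the second they are sums over pairwise disjoint sets of terms of $\vec w$, so they have 2-uniqueness. In both cases $a\mapsto\lambda(x_a)$ is injective, and for each $n$ the set $\{x_a\mid n\in a\}$ contains no triple $g,h,gh$, so it is not in $p$.

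Hence $\fp(x_n,x_{n+1},\ldots)\in p$ for all $n$. Thus $X\in gp$ for every $g\in X$, and $p$ is idempotent. If $\Lambda_2\notin u$, then Theorem~\ref{abelian}(iii) and the injectivity of $\lambda$ on $X$ give a coinfinite $M$ with $\fp(\vec x\upharpoonright M)\in p$. So $p$ is sparse.

Now let $qr=p$ with $q,r\in G^*$, so that $D=\{g\mid X\in gr\}\in q$. Replacing $q,r$ by $qg^{-1},gr$ for some $g\in D$, we may assume that $X\in r$. Then $D\subseteq H$ and $\lambda(q)+\lambda(r)=u$. Since $\lambda$ is injective on $\overline X$, the ultrafilter $\lambda(r)$ is nonprincipal. Also $\lambda$ is injective on $D$, because $\lambda(g)=\lambda(g')$ implies $gr=g'r$ for $g,g'\in D$. So $\lambda(q)$ is nonprincipal too. By Theorem~\ref{abelian}(i) there is a $t\in\Lambda$ with $\lambda(q)=u+t$ and $\lambda(r)=u-t$.

For $q$-many $g\in D$ we can therefore pick $x(g)\in X$ with $\lambda(x(g))=\lambda(g)-t$. The ultrafilters $gr$ and $x(g)p$ both contain $X$ and have the same image, so they are equal. Thus $h=g^{-1}x(g)$ satisfies $r=hp$, and in particular it does not depend on $g$. Finally $X\in qh$ and $\lambda(qh)=u$, whence $qh=p$.
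\end{proof}

\begin{cor}\label{solvable}
Let $1=G_0\trianglelefteq G_1\trianglelefteq\cdots\trianglelefteq G_n=G$ have finite or abelian factors, and let $p\in G^*$ be strongly productive. Then $p$ has the trivial products property. If $G_i/G_{i-1}$ has only finitely many involutions for each $i>1$, then $p$ is sparse.
\end{cor}

\begin{proof}
Let $i$ be least with $G_i\in p$. The image of $p$ in $G_i/G_{i-1}$ has a base of $\fp$-sets and does not contain $\{1\}$, so it is nonprincipal. Hence this factor is abelian and Theorem~\ref{lifting} applies. If $i=1$, sparseness is given by Theorem~\ref{abelian}(i).
\end{proof}

Both conclusions therefore hold in virtually polycyclic groups, torsion-free nilpotent groups and finitely generated metabelian groups. They also hold in solvable linear groups of characteristic other than $2$, as these are virtually triangularizable. Taking for $\lambda$ the exponent sum on a free group, we can also remove the word ``very'' from \cite[Th. 6.5]{fl} as far as sparseness is concerned.

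\begin{cor}
Every strongly productive ultrafilter on a free semigroup is sparse, and has the trivial products property in the ambient free group.\hfill$\Box$
\end{cor}

\section{Amalgamation along hypergraphs}

Elements $g_1,\ldots,g_n$ of a group are \textbf{free over} a subgroup $K$ if they generate with $K$ the free product of $K$ and $n$ infinite cyclic groups $\langle g_i\rangle$. For normal forms in free and amalgamated products see \cite{ls}. The first lemma is a standard consequence of Stallings' folding method (cf.\ \cite{kwm}).

\begin{lem}\label{folding}
Let $\Phi$ be a free group, and let $g\mapsto\bar g$ be the projection of $H*\Phi$ onto $\Phi$. If $\bar g_1\neq1$, then $g_1$ is free over $H$. If $\bar g_1,\bar g_2$ do not commute, then $g_1,g_2$ are free over $H$.
\end{lem}

\begin{proof}
In either case the $\bar g_i$ generate a free group of rank $k$, where $k$ is their number. Take a rose with $H$ at its vertex and $k$ petals, subdivided and labelled by the normal forms of the $g_i$. Fold it until it immerses in the rose for $H*\Phi$; an immersion is injective on fundamental groups. A fold preserves the fundamental group unless the two edges have the same endpoints, in which case it lowers the rank of the underlying graph. This cannot happen, because vertex groups die in $\Phi$ and the image in $\Phi$ has rank $k$.
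\end{proof}

A \textbf{cycle of length $n\geq2$} in a hypergraph consists of distinct vertices $u_i$ and distinct edges $e_i$, $i\in\mathbb Z/n\mathbb Z$, with $u_i,u_{i+1}\in e_i$. A \textbf{forest} is a hypergraph without cycles. A \textbf{diagram over $K$} on a finite hypergraph assigns groups $G_u\geq K$ to the vertices and $H_e\geq K$ to the edges. For $u\in e$ it provides an embedding of $G_u$ in $H_e$ fixing $K$, and we require that $G_u\cap G_{u'}=K$ in $H_e$ for distinct $u,u'\in e$. The \textbf{limit} of the diagram is generated by all these groups, subject only to these identifications.

\begin{lem}\label{amalgam}
Let $\Gamma$ be the limit of a diagram over $K$ on a hypergraph with no cycles of length at most $12$.
\begin{enumerate}[(i)]
\item All groups of the diagram embed in $\Gamma$, and $G_u\cap G_{u'}=K$ whenever $u\neq u'$. If they are all torsion-free, so is $\Gamma$.
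\item If three distinct vertices do not lie in one edge, then they can be listed as $u,u',u''$ so that $G_u\cap\langle G_{u'},G_{u''}\rangle=K$.
\item Suppose that $G_u=K*\langle g_u\rangle$ with $g_u$ of infinite order, and that $g_u,g_{u'}$ are free over $K$ whenever $u\neq u'$ lie in one edge. Then this is so for all $u\neq u'$.
\end{enumerate}
\end{lem}

\begin{proof}
First consider a forest. Unless it is a single edge or vertex, it is the union of two smaller forests with at most one common vertex $w$. Then $\Gamma=\Gamma_1*_C\Gamma_2$, where $C$ is $G_w$ or $K$. If $u$ belongs to just one of the two forests, then by induction $G_u$ meets $C$, and hence the other factor, in $K$. This gives (i) and (ii). In (iii), elements $g_u,g_{u'}$ from opposite sides are each free over $C$, so they are jointly free over $C$.

Next we show that the groups embed as soon as there are no cycles of length at most $5$. We may assume that no vertex is isolated. The diagram is a simple complex of groups on the cone over the incidence graph, with $K$ at the apex $o$. Make each triangle $(o,u,e)$ Euclidean, with angles $\pi/6,\pi/2,\pi/3$ in this order. In the local developments, the link of $o$ is the incidence graph, of girth at least $12$. The link of $u$ is bipartite, of girth at least $4$. The link of $e$ joins each coset $hK\subseteq H_e$ to the cosets $hG_u$, $u\in e$, and it has girth at least $6$ since $G_u\cap G_{u'}=K$. So no link has a cycle shorter than $2\pi$.

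By \cite[Th. II.12.28]{bh}, a nonpositively curved simple complex of groups on a simply connected finite complex is strictly developable. That is, the local groups embed in the limit, which acts on a complete CAT(0) complex with their conjugates as stabilizers. A finite subgroup fixes a point, which gives the statement about torsion.

Finally, take at most three vertices and regard them as a forest with no edges. As long as two vertices of the forest are joined by a path of at most $4$ edges outside it, add that path. Since there are no cycles of length at most $12$, each such path joins different components. So we stop after at most two steps, with a forest. Replace this forest by a single edge carrying its limit group. The result is a diagram with the same limit $\Gamma$ and no cycles of length at most $5$. Thus the limit of the forest embeds in $\Gamma$, and the remaining assertions follow from the first paragraph.
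\end{proof}

Erd\H os and Hajnal \cite{eh} proved that there are uniform hypergraphs, of any edge size at least $2$, whose girth and chromatic number are both arbitrarily large. We use them as Ne\v set\v ril and R\"odl \cite{nr} did, by placing a copy of a given structure on each edge.

\begin{lem}\label{girth}
Let $V$ be a finite set partitioned into classes, and let $c<\omega$. There is a finite hypergraph with no cycles of length at most $12$, with its vertices partitioned into classes and a class-preserving bijection of $V$ onto each edge, such that for every $c$-colouring of the vertices there is an edge on which each class is monochromatic.
\end{lem}

\begin{proof}
Assume $|V|\geq2$, and let $I$ be the set of classes. Take a $|V|$-uniform hypergraph on a set $U$, of girth greater than $12$ and chromatic number greater than $c^{|I|}$. On the vertex set $U\times I$, replace each edge $\{u_v\mid v\in V\}$ by $\{(u_v,\text{class of }v)\mid v\in V\}$. A $c$-colouring of $U\times I$ is a $c^{|I|}$-colouring of $U$, and any monochromatic edge of $U$ will do.
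\end{proof}

\section{A nontrivial product}

Let $Z$ be the countably infinite Boolean group. Our aim is a strongly productive $p$ that is fixed on the left by an ultrafilter on a central copy of $Z$.

\begin{definition}
A \textbf{$Z$-pattern} is a finite subset $V$ of a group $H$, where $Z$ is a central subgroup of $H$ and $H$ is obtained from $Z$ by adding finitely many generators commuting with $Z$ and finitely many relations. We require the elements of $V$ to generate, in $H/Z$, infinite cyclic subgroups with pairwise trivial intersections.
\end{definition}

There are countably many $Z$-patterns up to isomorphism. Let $G$ be the central product, over $Z$, of infinitely many copies of each of their groups. A \textbf{copy} of $V$ is a set $\phi[V]$, where $\phi:H\to G$ is a homomorphism fixing $Z$ pointwise. Call $C\subseteq G$ \textbf{large} if, for every $Z$-pattern and every finite $E\subseteq G$, it contains a copy such that $\phi[H]$ centralizes $E$. Clearly $G$ is large. The $Z$-pattern $\{v,v'\}$ with the single relation $[v,v']=z\neq1$ shows that every large set has two elements that do not commute.

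\begin{lem}\label{large}
The large sets are partition regular. The set $J$ of ultrafilters consisting of large sets is a closed subsemigroup of $G^*$, and $\overline Z\,J\subseteq J$.
\end{lem}

\begin{proof}
Suppose $C_0,C_1$ fail to be large because of $(V_0,E_0)$ and $(V_1,E_1)$. Amalgamating over $Z$, we get a $Z$-pattern $V=V_0\cup V_1$ in a group $H$. Put a copy of $H$ on each edge of a hypergraph given by Lemma~\ref{girth} for one class and two colours, with $G_u=Z\times\langle u\rangle$. By Lemma~\ref{amalgam}(i) the vertices form a $Z$-pattern in the limit. This pattern and $E_0\cup E_1$ show that $C_0\cup C_1$ is not large.

Let $r,r'\in J$ and $A\in rr'$, and fix $V\subseteq H$ and $E$. Choose a copy $\phi[V]\subseteq\{g\mid A\in gr'\}$ with $\phi[H]$ centralizing $E$. The image of $V$ in $H/Z$ is a $Z$-pattern in $Z\times H/Z$. So there is a homomorphism $\psi:H\to G$ that kills $Z$, whose image centralizes $E$ and $\phi[H]$, and with $\psi[V]\subseteq\bigcap_{v\in V}\phi(v)^{-1}A$. The homomorphism $h\mapsto\phi(h)\psi(h)$ gives a copy of $V$ in $A$. Hence $rr'\in J$.

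If $V$ is a $Z$-pattern and $z\in Z$, so is $zV$. Thus $ZJ\subseteq J$, and $\overline Z\,J\subseteq J$ because $J$ is closed.
\end{proof}

\begin{lem}\label{dummy}
For each $Z$-pattern $V$ and finite subgroup $D\leq Z$, there are a $Z$-pattern $V'\supseteq V$ in a larger group, and a finite sequence $\vec x$ in that group, with $DV\subseteq\fp(\vec x)\subseteq DV'$.
\end{lem}

\begin{proof}
List $DV$ as $w_1,\ldots,w_N$. Adjoin generators $s_1,\ldots,s_N$, subject only to commuting with $Z$, and let
\[
\vec x=\langle s_1,\ldots,s_N,\ s_1^{-1}w_1,\ldots,s_N^{-1}w_N\rangle.
\]
Then $DV\subseteq\fp(\vec x)$. The elements of $\fp(\vec x)$ have the form
\[
s_a\,s_{i_1}^{-1}w_{i_1}\cdots s_{i_k}^{-1}w_{i_k}\qquad(i_1<\cdots<i_k).
\]
In $(H/Z)*\langle s_1,\ldots,s_N\rangle$ this is a normal form, except for one cancellation when $i_1=\max a$. It follows that two of these elements that agree modulo $Z$ differ by an element of $D$. Let $V'\supseteq V$ consist of one representative from each class modulo $Z$.

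From now on work modulo $Z$. An element of $V'\setminus V$ has nontrivial projection to $\langle s_1,\ldots,s_N\rangle$, so no nontrivial power of it lies in $H/Z$. It is not a proper power, since each of the letters $s_i$, $s_i^{-1}$ occurs in it at most once. As centralizers of such elements are cyclic, it remains to exclude that two of them, $f$ and $f'$, are mutually inverse. They cannot both be positive words in the $s_i$, so one of them, say $f$, ends with some $w_i$. Then $f'$ begins with an element of $H/Z$, so it contains no positive letter and also ends with some $w_i$. By symmetry $f$ contains no positive letter either, which is absurd.
\end{proof}

The recursion below follows the scheme of \cite[Section 4]{fb}: a partition regular family yields a compact semigroup, and an idempotent of that semigroup guides a Cohen-generic choice.

\begin{thrm}\label{nontrivial}
If $\covm=\mathfrak c$, then there is a strongly productive idempotent on a countable group that does not have the trivial products property.
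\end{thrm}

\begin{proof}
Enumerate the subsets of $G$ as $A_\alpha$, $\alpha<\mathfrak c$. At stage $\alpha$ we choose finite subgroups $D_0\leq D_1\leq\cdots$ of $Z$, finite sequences $\vec x_n$, and sets $B_n$ with $D_nB_n\subseteq F_n=\fp(\vec x_n)$. The concatenation $\vec x^\alpha$ of the $\vec x_n$ will have $\fp(\vec x^\alpha)$ contained in $A_\alpha$ or in its complement. Put
\[
D^\alpha=\bigcup_nD_n,\qquad U^\alpha_m=\bigcup_{n\geq m}F_m^+\cdots F_{n-1}^+D_nB_n\subseteq\fp(\vec x^\alpha).
\]
We arrange that finite intersections of the sets $U^\beta_m$ are large, and finite intersections of the sets $D^\beta$ are infinite. So, for $\alpha\leq\mathfrak c$, the compact sets
\[
T_\alpha=J\cap\bigcap_{\beta<\alpha,\ m<\omega}\overline{U^\beta_m},\qquad Q_\alpha=Z^*\cap\bigcap_{\beta<\alpha}\overline{D^\beta}
\]
are nonempty. If $g\in U^\beta_m$ and $z\in D^\beta$, then $gU^\beta_n\subseteq U^\beta_m$ and $zU^\beta_n=U^\beta_n$ for all large $n$. With Lemma~\ref{large}, this shows that $T_\alpha$ and $Q_\alpha$ are semigroups and that $Q_\alpha T_\alpha\subseteq T_\alpha$.

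To carry out stage $\alpha$, take an idempotent $q\in Q_\alpha$ and an idempotent $e$ in the right ideal $qT_\alpha$ of $T_\alpha$. Then $qe=e$. Let $A\in e$ be $A_\alpha$ or its complement, and let $A'=\{g\mid A\in ge\}$. Then $1\in A'$, and $g^{-1}A'\in e\cap q$ for each $g\in A'$. Consider the countable partial order of finite initial segments $\langle D_n,\vec x_n,B_n\mid n<m\rangle$ for which the finite products of the concatenated sequence lie in $A$, and
\[
P=D_{m-1}F_0^+\cdots F_{m-1}^+\subseteq A'\qquad(D_{-1}=\{1\}).
\]

Fix such a condition, sets $C\in e$ and $C'\in q$, a $Z$-pattern $V$ and a finite set $E$. Choose $z\in(Z\cap C')\setminus D_{m-1}$ with $zP\subseteq A'$, and let $D_m=\langle D_{m-1},z\rangle$. Apply Lemma~\ref{dummy} to $V$ and $D_m$. The set
\[
C\cap\bigcap_{g\in P\cup zP}g^{-1}(A\cap A')
\]
is in $e$, so it contains a copy $\phi[V']$ with the image of $\phi$ centralizing $E$. Let $\vec x_m=\phi(\vec x)$ and $B_m=\phi[V]$. Since $F_m\subseteq D_m\phi[V']$, this is a stronger condition. In it $B_m\subseteq C$, and $D_m\setminus D_{m-1}$ meets $C'$.

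Let $C$ and $C'$ range over the finite intersections of the earlier sets $U^\beta_n$ and $D^\beta$ respectively, and require such extensions with $m$ arbitrarily large. This gives fewer than $\mathfrak c$ dense sets. A filter meeting all of them completes the stage.

At the end $T_{\mathfrak c}=\{p\}$, where $p$ is a strongly productive idempotent. Any $q\in Q_{\mathfrak c}$ satisfies $qp=p$. If $q=ph^{-1}$, then $Zh\in p$. This is impossible, since the elements of $Zh$ commute with each other and so $Zh$ is not large.
\end{proof}

\section{Patterns with no room for an extra generator}

To defeat sparseness we use two special kinds of elements. Between them they will need every generator of an $\fp$-set, so that no generator can be left out of both. Let $I=\{0,1,2,1^*,2^*\}$, and write $|k|=k$ and $|j^*|=j$. Throughout, $j$ ranges over $\{1,2\}$.

\begin{definition}\label{pattern}
Let $K$ be a countable torsion-free group. A \textbf{pattern over $K$} is a finite subset $V$ of a torsion-free group $H\geq K$, finitely presented over $K$, together with a partition into possibly empty classes $V_\iota$, $\iota\in I$, such that:
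\begin{enumerate}[(P1)]
\item any one element of $V$, and any two distinct ones, are free over $K$;
\item if $g,g',gg'\in KV$, then neither $g$ nor $g'$ lies in $KV_{1^*}\cup KV_{2^*}$;
\item there is no \textbf{insertion}, that is, there are no $z,h_1,h_2,k_1,k_2\in KV$ with
\[
h_iz,\ zk_j,\ h_ik_j,\ h_izk_j\in KV\quad\text{and}\quad h_jk_j\in KV_{j^*}\qquad(i,j\in\{1,2\}).
\]
\end{enumerate}
A \textbf{block} is a pattern of the form $F=\fp(\vec x)$, with $\vec x$ finite, whose two starred classes are nonempty. The \textbf{type} $t(f)$ of $f\in F^+$ is $j$ if $f\in F_{j^*}$, and $0$ otherwise.
\end{definition}

By (P1), the cosets $Kv$ are distinct, and a product of two elements of $KV$ is never in $K$. If $g,g',gg'\in KV$, then they lie in three different cosets. If $g,g\kappa\in KV$ with $\kappa\in K$, then $\kappa=1$.

\begin{lem}\label{weak}
A pattern has no insertion even if the $h_i$, the $k_j$ and the four kinds of products are only required to lie in $K\cup KV$. (We still require $z\in KV$ and $h_jk_j\in KV_{j^*}$.)
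\end{lem}

\begin{proof}
If $h_j\in K$, then $k_j\in KV_{j^*}$, and $zk_j$ violates (P2). If $k_j\in K$, then $k_j=1$ and $h_j\in KV_{j^*}$, and $h_jz$ violates (P2). So the $h_j$ and $k_j$ lie in $KV$, and hence so do all the products.
\end{proof}

\begin{lem}\label{closure}
Let $V\subseteq H$ be a pattern over $K$.
\begin{enumerate}[(i)]
\item Multiplying the elements of $V$ on the left by elements of $K$ gives a pattern.
\item If $K'\geq K$ is countable and torsion-free, then $V\subseteq K'*_KH$ is a pattern over $K'$.
\item The union of two patterns, in the amalgam of their groups over $K$, is a pattern.
\item For each $c$ there is a pattern over $K$, every $c$-colouring of which admits a class-preserving copy of $(H,V)$ over $K$ in which each class is monochromatic.
\item Let $F\subseteq H$ be a block, let $y_1,y_2$ be new free generators, and put $y_0=1$. Then the elements $fy_k\neq1$, for $f\in F^+$ and $k\in3$, form a pattern if $fy_k$ is put in the class $\iota(t(f),k)$. Here $\iota(j,j)=j^*$, and $\iota(i,k)=k$ in all other cases.
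\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear. In (ii), (P1) is clear. If $\kappa v\cdot\kappa'v'=\kappa''v''$ with coefficients in $K'$, then normal forms give $\kappa'\in K$ and $\kappa^{-1}\kappa''\in K$. So any failure of (P2) or (P3) yields one over $K$.

For (iii) use two disjoint edges, and for (iv) use Lemma~\ref{girth}. In both cases let $G_u=K*\langle u\rangle$ and take the vertices as the new pattern. Lemma~\ref{amalgam} gives (P1) and torsion-freeness. It also shows that if $g,g',gg'$ lie in the cosets of three vertices, then these vertices lie in one edge, since each belongs to the group generated by $K$ and the other two. This gives (P2). In an insertion, the vertices of $h_i,z,k_j$ are distinct and pairwise lie in an edge. There are no cycles of length $2$ or $3$, so one edge contains all three. It is the same edge for all $i,j$, and it also contains the vertices of all the products. This contradicts (P3) for that edge.

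In (v), two distinct elements $fy_k$, $f'y_{k'}$ are noncommuting words in elements that are free over $K$, which gives (P1). Normal forms show that if $g,g',gg'$ lie in cosets of the new pattern, then $g\in KF$, and $g'$ and $gg'$ end with the same $y_k$. Deleting the final $y_k$ thus turns a failure of (P2) into one for $F$, and an insertion into one excluded by Lemma~\ref{weak}.
\end{proof}

\begin{lem}\label{block}
Every pattern $V$ over $K$ is contained in a block $F$ over $K$, in a larger group, with $V_{j^*}\subseteq F_{j^*}$.
\end{lem}

\begin{proof}
Adding free elements, we may assume that both starred classes of $V=\{v_1,\ldots,v_N\}$ are nonempty, so $N\geq2$. Let $\Phi$ be free on $d_1,\ldots,d_N,\theta$. Put $\Gamma=H*\Phi$, and let bars denote the projection of $\Gamma$ onto $\Phi$. The block will lie in $\Gamma*\langle s\rangle$, with $s$ one more free generator.

Let $c_i=d_i$ and $c_{N+i}=d_i^{-1}v_i\theta$. The letter $c$ will denote any increasing product of $c_1,\ldots,c_{2N}$, possibly empty. Thus
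\[
c=d_a\,d_{i_1}^{-1}v_{i_1}\theta\cdots d_{i_k}^{-1}v_{i_k}\theta
\]
for some subsets $a$ and $b=\{i_1<\cdots<i_k\}$ of $\{1,\ldots,N\}$. This is a normal form, except for one cancellation when $i_1=\max a$. Let $\Omega=c_1\cdots c_{2N}$, and associate with $c$ the elements
\[
m=c\theta^{-1},\qquad n=c\,\Omega^{-1}.
\]
Primes will be used for the data $a',b',m',n'$ of a second product $c'$. Let $\deg$ be the homomorphism to $\mathbb Z$ that kills $H$ and $s$ and sends $d_i$ to $1$ and $\theta$ to $2$. Then $\deg c_i=1$ for all $i\leq2N$.

Put $P_0=s$, $P_i=c_i^{-1}P_{i-1}$ and $x_i=P_{i-1}^{-1}P_i$, and let
\[
F=\fp(s,x_1,\ldots,x_{2N},P_{2N}^{-1}\theta^{-1}).
\]
Omitting some of the $x_i$ from the product $sx_1\cdots x_{2N}=\Omega^{-1}s$ multiplies it on the left by the increasing product of the corresponding $c_i$. Hence $F$ consists of elements of four kinds:
\[
\text{(A) }m,\qquad\text{(B) }s^{-1}m,\qquad\text{(C) }ns,\qquad\text{(D) }s^{-1}ns\ \text{ with }c\neq\Omega.
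\]
Taking $a=b=\{i\}$ shows that $v_i$ is of kind (A). Let $F_{j^*}=V_{j^*}$, and put all other elements in class $0$.

\begin{claim}\label{words}
\begin{enumerate}[(a)]
\item If $m\notin V$, then $\bar m$ is nontrivial and not a proper power. If $c\neq\Omega$, the same holds for $\bar n$.
\item If $c\neq c'$ and $\bar c=\bar c'$, then $c=\gamma v\theta\delta$ and $c'=\gamma v'\theta\delta$, where $v,v'\in V$ are distinct, $\gamma\in\langle d_1,\ldots,d_N\rangle$, and $\delta$ is a product of $|b|-1$ of the $c_{N+i}$.
\item If $\bar n\bar m'=1$, then $nm'\in V$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
(a) If $a\neq b$, then some $d_i$ has exponent sum $\pm1$ in both $\bar m$ and $\bar n$. So let $a=b$. If $a=\varnothing$, then $m=\theta^{-1}$, and if $|a|=1$, then $m\in V$. Otherwise $\bar m$ is cyclically reduced, and the positive letter $d_{i_1}$ occurs in it exactly once. For $\bar n$, let $a^c\neq\varnothing$ be the complement of $a$. If $|a^c|=1$, then $\theta$ has exponent sum $-1$. Otherwise, killing the $d_i$ with $i\in a$ turns $\bar n^{-1}$ into a cyclically reduced word in which the positive letter $d_{\min a^c}$ occurs exactly once.

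(b) The reduced word for $\bar c$ determines $i_2,\ldots,i_k$ and $d_ad_{i_1}^{-1}$. The latter determines $a$ and $i_1$ unless $i_1=\max a$.

(c) We have $\bar\Omega=\bar m'\bar c$, so $|b|+|b'|=N+1$ and both sets are nonempty. Write $b'=\{i_1<\cdots<i_k\}$ and $b=\{j_1<j_2<\cdots\}$. If $k=1$, then $b$ is everything, so $nm'=\gamma v_{i_1}$ with $\gamma\in\Phi$, and $\gamma=\bar n\bar m'=1$. Let $k>1$. Since $\theta$ occurs only positively on both sides, we can compare the segments between its occurrences. We find that $a'$ is everything, that $i_l=l$ for $l<k$, that $j_l=k+l-1$ for $l>1$, and that $d_a=d_{i_k}d_k^{-1}d_{j_1}$. Therefore
\[
nm'=d_a\,d_{j_1}^{-1}v_{j_1}v_k^{-1}d_k\,d_{i_k}^{-1}v_{i_k}.
\]
As $d_a$ is a positive word, either $i_k=k$ and $nm'=v_{j_1}$, or $j_1=k$ and $nm'=v_{i_k}$.
\end{proof}

\begin{claim}
$F$ satisfies \textup{(P1)}.
\end{claim}

\begin{proof}[Proof of Claim]
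It suffices to treat pairs. We begin with $m,m'$ of kind (A). If $|b\cup b'|\leq2$, then $\theta$, the $d_i$, and the $c_{N+i}$ for $i\in b\cup b'$ are free over $K$, and $m,m'$ are noncommuting words in them. Assume then that $|b\cup b'|>2$. If one of $m,m'$ is in $V$, then the other is free over $H$ by Lemma~\ref{folding}. That lemma also applies if $\bar m,\bar m'$ do not commute.

In the remaining case $\bar m'=\bar m^{\pm1}$ by Claim~\ref{words}(a). The minus sign would give $|b|+|b'|=2$. So by Claim~\ref{words}(b), $m=\gamma v\delta'$ and $m'=\gamma v'\delta'$, where $\theta$ has positive exponent sum in $\delta'=\theta\delta\theta^{-1}$. Either $\gamma=1$, or $\bar\gamma$ and $\bar\delta'$ do not commute. By Lemma~\ref{folding}, the elements $v,v',\delta'$, together with $\gamma$ if it is nontrivial, are free over $K$. Again $m,m'$ are noncommuting words in them.

Next let $f$ be of kind (B) or (C), so that $f$ is free over $\Gamma$. It is enough to turn the second element $f'$, by multiplications with $f^{\pm1}$, into an element of $\Gamma$ that is free over $K$. If $f'$ is of kind (A), there is nothing to do. If $f,f'$ are of the same kind, use $f^{-1}f'=m^{-1}m'$ or $f'f^{-1}=m'm^{-1}$. If $f$ is of kind (B) and $f'$ of kind (C), use $f'f=n'm$, with Claim~\ref{words}(c) and Lemma~\ref{folding}. If $f'$ is of kind (D), then $f^{-1}f'f$ or $ff'f^{-1}$ is a conjugate of $n'$ in $\Gamma$, and $\bar n'\neq1$.

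Finally, $\Gamma$ and $s^{-1}\Gamma s$ generate their free product. This settles a pair of kinds (A) and (D). For two elements of kind (D) it remains to see that $n,n'$ generate a free group of rank $2$. This is clear unless $\bar n,\bar n'$ commute. In that case they are equal, by Claim~\ref{words}(a) and because both have negative degree. Then $\gamma^{-1}n'n^{-1}\gamma=v'v^{-1}$ is an element of $H$ of infinite order, while $\gamma^{-1}n\gamma$ is free over $H$.
\end{proof}

\begin{claim}\label{factors}
Suppose $g,g',gg'\in KF$.
\begin{enumerate}[(a)]
\item If $g\in KV$, then $g'$ is $\kappa m$ or $\kappa ns$ with $\kappa\in K$, where $c$ begins with $v\theta$ for some $v\in V$, and $g\kappa v\in KV$.
\item If $g'\in KV$, then $g$ is $\kappa m$ or $\kappa s^{-1}m$ with $\kappa\in K$, where $m=\gamma v$ for some $v\in V$ and $\gamma\in\langle d_1,\ldots,d_N\rangle$, and $vg'\in KV$.
\end{enumerate}
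\end{claim}

\begin{proof}[Proof of Claim]
(a) In an element of $KF$, only an element of $K$ can precede $s^{-1}$. So $g'$ is $\kappa m$ or $\kappa ns$, and $g\kappa c=\kappa'c'$ for some $\kappa'\in K$ and some $c'$. The normal form of $c$ begins with an element of $V$ if its first letter from $\Phi$ is $\theta$, and has no initial $H$-syllable otherwise. The same holds for $c'$, and $g\kappa\notin K$. The conclusion follows.

(b) In an element of $KF$, nothing follows $s$ or $\theta^{-1}$, unless $\theta^{-1}$ is part of an element of kind (C) or (D). So $g$ is $\kappa m$ or $\kappa s^{-1}m$, with $b\neq\varnothing$, and $mg'=\kappa'm'$ for some $\kappa'\in K$ and some $m'$. If the last letter of $m$ from $\Phi$ were $d_i^{-1}$, then $m$ and $m'$ would both end with $d_i^{-1}v_i$, giving $g'=1$. So $m=\gamma v$, and comparing last syllables gives $vg'\in KV$.
\end{proof}

Claim~\ref{factors} reduces (P2) for $F$ to (P2) for $V$. To prove (P3), suppose that $z,h_j,k_j$ is an insertion in $F$. Since $h_jk_j\in H\setminus K$, looking at the letter $s$ leaves two possibilities for each $j$. Either $h_j=\kappa m$ and $k_j=\kappa'm'$, or $h_j=\kappa ns$ and $k_j=s^{-1}m'$.

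Consider the first. No letter from $\Phi$ cancels in $m\kappa'm'$. Indeed, the $H$-syllable at the junction is $v\kappa'v'$, $v\kappa'$, $\kappa'v'$ or $\kappa'$. It can be trivial only in the last case, and then it lies between $\theta^{-1}$ and a letter other than $\theta$. So $h_j,k_j\in KV$. Applying both parts of Claim~\ref{factors} to $h_jz$ and $zk_j$, we get $z\in KV$. By Claim~\ref{factors}(b), the second possibility cannot occur for the other value of $j$. So the whole insertion lies in $KF\cap H=KV$, a contradiction.

Hence the second possibility holds for both values of $j$. From $h_jz,zk_j\in KF$ it follows that $z$ is of kind (D), so $\deg z<0$. Write
\[
h_jk_j=\kappa_jv^{(j)},\qquad h_jzk_j=\kappa_j'c^{(j)}\theta^{-1},
\]
where $v^{(j)}\in V_{j^*}$ and $c^{(j)}$ is one of our increasing products. Then $\deg c^{(j)}=2+\deg z\leq1$, so $c^{(j)}$ is $1$ or a single $c_i$. It is thus determined by the exponent sums of the $d_i$ and $\theta$ in $z$, and so $c^{(1)}=c^{(2)}$. The element $y=\theta(c^{(1)})^{-1}$ is $\theta$, $\theta d_i^{-1}$ or $v_i^{-1}d_i$, so $H*\langle y\rangle$ is a free factor of the whole group. Now
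\[
h_jz^{-1}h_j^{-1}=(h_jk_j)(h_jzk_j)^{-1}=\kappa_jv^{(j)}y\,{\kappa_j'}^{-1}.
\]
So the two elements ${\kappa_j'}^{-1}\kappa_jv^{(j)}y$ are conjugate, and therefore equal. This gives $Kv^{(1)}=Kv^{(2)}$, contrary to (P1).
\end{proof}

\section{An ultrafilter that is not sparse}

We first build the group. Let $G_0=\{1\}$, let $G_{l+1}$ be the group of a block $F_l$ over $G_l$, and let $G=\bigcup_lG_l$. Put $\pi_0(l)=1$ and $\pi_j(0)=1$, and let $\pi_j(l+1)=\pi_j(l)f$ for some $f\in F_l$ of type $j$.

From now on \emph{pattern} means a pattern over some $G_l$, and we enlarge $l$ freely by Lemma~\ref{closure}(ii). There are countably many patterns up to isomorphism. By Lemmas~\ref{closure} and~\ref{block} and bookkeeping, we can ensure that for every pattern $V$ there are infinitely many $l$ such that
\begin{equation}\label{contains}
\pi_{|\iota|}(l)^{-1}V_\iota\subseteq F_l\quad(\iota\in I),\qquad\pi_j(l)^{-1}V_{j^*}\subseteq(F_l)_{j^*}.
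\end{equation}

Let $X$ be the $\fp$-set of the concatenation of the sequences that generate the $F_l$. Each $g\in X^+$ is a product $f_0f_1f_2\cdots$ with $f_l\in F_l^+$ and almost all $f_l=1$. If $f_l$ is the last nontrivial factor, then $g\in G_lf_l$ and $g\in G_{l+1}\setminus G_l$. By (P1) this expression is unique. We call $f_l$ the \textbf{letter} of $g$ at level $l$, and the last level with a nontrivial letter the \textbf{height} of $g$.

\begin{lem}\label{noroom}
Suppose $\fp(\vec z)\subseteq X$ and $z_n$ has height $l$. Then for some $j$, no finite product of $\vec z$ that omits the index $n$ has a letter of type $j$ at level $l$.
\end{lem}

\begin{proof}
Otherwise, for each $j$ take such a product with a letter of type $j$ at level $l$. Write it as $h_jk_j'$, where $h_j$ uses the indices below $n$ and $k_j'$ those above $n$. Let $z=z_n$. Then $h_i$, $k_j'$, $h_iz$, $zk_j'$, $h_ik_j'$ and $h_izk_j'$ all lie in $X^+$.

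If $h_i$ had height $l'>l$, then $h_i,h_iz\in G_{l'}F_{l'}$ and $z\in G_{l'}\setminus\{1\}$, contrary to (P1). So $h_i\in G_{l+1}$. If $g\in G_{l+1}$ and $k,gk\in X^+$, then comparing letters from the top down shows that $k$ and $gk$ have the same letters above level $l$.

Let $k_j$ be the product of the letters of $k_j'$ at levels at most $l$. It follows that $h_i$, $k_j$, $h_iz$, $zk_j$, $h_ik_j$ and $h_izk_j$ lie in $G_l\cup G_lF_l$. Moreover $z\in G_lF_l$ and $h_jk_j\in G_l(F_l)_{j^*}$. This contradicts Lemma~\ref{weak}.
\end{proof}

So we need a strongly productive ultrafilter each of whose members shows letters of both types at almost every level. The next notion keeps a record of long runs of letters of one type. Below, $i$ and $k$ range over $3$.

\begin{definition}
A \textbf{track} $\mathcal W$ consists of nonempty finite sets $W_{ik}(m)\subseteq G$ and $S_j(m)\subseteq W_{jj}(m)$, for $m<\omega$, with $1\in W_{00}(m)$ and $1\in S_j(m)$. For $m<n$ let
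\begin{align*}
W_{ik}[m,n)&=\bigcup W_{i\,i_1}(m)\,W_{i_1i_2}(m+1)\cdots W_{i_{n-m-1}\,k}(n-1),\\
S_j[m,n)&=S_j(m)\cdots S_j(n-1),
\end{align*}
where the union is over all intermediate indices. These sets grow with the interval, and we allow $n=\infty$ by taking unions. Write $L_k$ for $W_{kk}$ and $L_{j^*}$ for $S_j$.
\begin{enumerate}[(i)]
\item A pattern $V\subseteq H$ over $G_l$ is \textbf{realized} in a family of sets $(R_\iota)_{\iota\in I}$ if there are a homomorphism $\phi:H\to G$ fixing $G_l$ pointwise, and elements $b_0=1,b_1,b_2$ of $G$, with $\phi[V_\iota]b_{|\iota|}\subseteq R_\iota$ for all $\iota$.
\item $\mathcal W$ is \textbf{rich} if every pattern is realized in $(L_\iota[m,\infty))_\iota$ for every $m$.
\item $\mathcal W'\leq\mathcal W$ means that there are a strictly increasing function $l(m)$ and elements $a_k(m)\in G$, defined for all large $m$, such that $a_0(m)=1$ and
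\begin{align*}
a_i(m)^{-1}\,W'_{ik}(m)\,a_k(m+1)&\subseteq W_{ik}[l(m),l(m+1)),\\
a_j(m)^{-1}\,S'_j(m)\,a_j(m+1)&\subseteq S_j[l(m),l(m+1)).
\end{align*}
\end{enumerate}
\end{definition}

These inclusions telescope. Hence $W'_{00}[m,\infty)\subseteq W_{00}[l(m),\infty)$ for large $m$, and $\leq$ is transitive: witnesses $(l',a')$ for $\mathcal W''\leq\mathcal W'$ and $(l,a)$ for $\mathcal W'\leq\mathcal W$ compose to $l(l'(m))$ and $a'_k(m)a_k(l'(m))$.

The main examples come from blocks. Suppose that for each $m$ we have a block $F_m$ over some $G_l$, and a homomorphism $\phi_m$ from its group to $G$ fixing that $G_l$. Define $\pi_k(m)$ as above, with $\pi_j(m+1)=\pi_j(m)\phi_m(f)$ for some $f$ of type $j$. The track \textbf{generated} by these data has
\[
W_{ik}(m)=\{\pi_i(m)\phi_m(f)\pi_k(m+1)^{-1}\mid f\in F_m^+,\ t(f)=i\},\qquad S_j(m)=W_{jj}(m).
\]
Let $X_m$ be the $\fp$-set of the concatenation of the images of the generating sequences of $F_m,F_{m+1},\ldots$. Then
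\begin{equation}\label{sandwich}
X_{m+1}\subseteq W_{00}[m,\infty)\subseteq X_m^+.
\end{equation}
Suppose that \eqref{contains} holds at a level $m\geq1$, and that $\phi_m$ fixes the $\pi_k(m)$. Then $\phi_m$ and $b_k=\pi_k(m+1)^{-1}$ realize $V$ in $(L_\iota[m-1,m+1))_\iota$. In particular, the track $\mathcal X$ generated by the original blocks $F_l$ is rich.

\begin{lem}\label{limit}
If $\mathcal W^0\geq\mathcal W^1\geq\cdots$ are rich tracks, then there is a rich track below all of them.
\end{lem}

\begin{proof}
For a triple $g=(1,g_1,g_2)$ in $G$, the \emph{conjugate} of a track by $g$ has the sets $g_iW_{ik}(m)g_k^{-1}$ and $g_jS_j(m)g_j^{-1}$. Conjugates of rich tracks are rich, by Lemma~\ref{closure}(i) and (ii). List the patterns as $V^n$, each infinitely often. Let $(l^n,a^n)$ witness $\mathcal W^{n+1}\leq\mathcal W^n$.

Start with $m_0=0$ and $g^0=(1,1,1)$. Given $m_n$ and $g^n$, choose $m_{n+1}$ so large that $(l^n,a^n)$ works from $m_{n+1}$ on, that $l^n(m_{n+1})>m_n$, and that the levels in $[m_n,l^n(m_{n+1}))$ of the conjugate of $\mathcal W^n$ by $g^n$ realize $V^n$. Call this list of levels the $n$-th stretch, and put $g^{n+1}_k=g^n_k\,a^n_k(m_{n+1})^{-1}$.

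The concatenation $\mathcal W$ of the stretches is rich. To see that $\mathcal W\leq\mathcal W^N$, use on the $n$-th stretch, for $n\geq N$, the composite witness for $\mathcal W^n\leq\mathcal W^N$, with its group elements multiplied on the left by the $g^n_k$. By the choice of $g^{n+1}$, these prescriptions agree where two stretches meet.
\end{proof}

\begin{lem}\label{ramsey}
Let $\mathcal W$ be rich and let $A\subseteq G$. There is a rich track $\mathcal Y\leq\mathcal W$, generated by blocks, whose set $X_0$ is contained in $A\setminus\{1\}$ or in $G\setminus A^+$.
\end{lem}

\begin{proof}
Let $T_{ik}=\bigcap_m\overline{W_{ik}[m,\infty)}$ and $T_\iota=\bigcap_m\overline{L_\iota[m,\infty)}$, so that $T_k=T_{kk}$. These are nonempty compact sets. We have $T_{ik}T_{kk'}\subseteq T_{ik'}$, and $T_{j^*}$ is a subsemigroup of $T_{jj}$.

\begin{claim}\label{joint}
There are $r_\iota\in T_\iota$ such that every pattern is realized in $(R_\iota)_\iota$ whenever $R_\iota\in r_\iota$ for all $\iota$.
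\end{claim}

\begin{proof}[Proof of Claim]
Otherwise $\prod_\iota T_\iota$ is covered by finitely many boxes $\prod_\iota\overline{R_\iota}$, each of which fails to realize some pattern. By compactness they cover $\prod_\iota L_\iota[m,\infty)$ for some $m$. Let $V$ be the union of these patterns, with one more free element in each class. Colour $G$ by the atoms of the finite algebra generated by the sides of the boxes. Apply Lemma~\ref{closure}(iv) to $V$ and this number of colours, and realize the resulting pattern in $(L_\iota[m,\infty))_\iota$. We obtain a realization of $V$ in which each class is monochromatic. It lies in a single box, a contradiction.
\end{proof}

The ultrafilter $r_0$ is nonprincipal. Indeed, let $v,v'$ be free and $\kappa\neq g^{-1}$. Then the pattern $\{v,v',\kappa vv'\}$, with all elements in class $0$, is not realized in $R_0=\{g\}$. Let $e$ be an idempotent in a minimal left ideal of $T_{00}$ contained in $T_{00}r_0$. Then $e\in G^*$, so we may assume that $A\in e$ and $1\notin A$.

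\begin{claim}
There are $\rho_{ik}\in T_{ik}\cap(\beta G)r_{\iota(i,k)}$ such that $\rho_{00}=e$, $\rho_{jj}\in T_{j^*}$, and, writing $\tau_i=\rho_{i0}$, we have $\rho_{ik}\tau_k=\tau_i$ for all $i,k$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\rho_{jj}$ be an idempotent in $T_{j^*}r_{j^*}$, and let $\tau_j=\rho_{jj}\sigma e$ for any $\sigma\in T_{j0}$. This deals with the cases $k=0$ and $i=k$. For $k\neq0$ and $i\neq k$, take any $\sigma'\in T_{0k}$. Then $\sigma'r_k\tau_k$ lies in the minimal left ideal $T_{00}e$, so $\sigma''\sigma'r_k\tau_k=e$ for some $\sigma''\in T_{00}$. Let $\rho_{ik}=\tau_i\sigma''\sigma'r_k$.
\end{proof}

List the patterns as $V^m$, each infinitely often. We recursively choose the data $F_m,\phi_m$ that generate $\mathcal Y$, along with levels $l(m)$ and elements $a_k(m)$, where $a_0(m)=1$. Let $P_m=\phi_0[F_0^+]\cdots\phi_{m-1}[F_{m-1}^+]$, with $P_0=\{1\}$. We maintain that all nonempty finite products obtained so far lie in $A$, and that
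\begin{equation}\label{invariant}
A\in w\,a_k(m)\,\tau_k\qquad(w\in P_m,\ k\in3).
\end{equation}
To begin, let $l(0)=0$. Suitable elements $a_j(0)$ exist because $\rho_{0j}\tau_j=e$.

At step $m$, the set $B_i=\bigcap_{w\in P_m}(wa_i(m))^{-1}A$ belongs to $\tau_i$. Let
\[
C_{ik}=\{g\in W_{ik}[l(m),\infty)\mid B_i\in g\tau_k\}.
\]
Shrink $C_{i0}$ by intersecting it with $B_i$, and $C_{jj}$ by intersecting it with $S_j[l(m),\infty)$. Then $C_{ik}\in\rho_{ik}$, so there are $u_{ik}\in G$ with $u_{ik}^{-1}C_{ik}\in r_{\iota(i,k)}$. Let $R_\iota$ be the intersection of the sets $u_{ik}^{-1}C_{ik}$ with $\iota(i,k)=\iota$.

Take a $G_l$ that contains the $u_{ik}$, the $a_k(m)$ and the elements $\pi_k(m)$ of the new track, and over which $V^m$ is a pattern. By Lemma~\ref{block}, choose a block $F_m$ over $G_l$ satisfying \eqref{contains} for $V^m$ and these $\pi_k(m)$. By Lemma~\ref{closure}(v) and (i), the elements
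\[
\bigl(a_{t(f)}(m)\,u_{t(f)k}\bigr)^{-1}fy_k\qquad(f\in F_m^+,\ k\in3,\ fy_k\neq1)
\]
form a pattern. By Claim~\ref{joint} it is realized in $(R_\iota)_\iota$, say by $\phi$ and $b_k$. Let $\phi_m$ be the restriction of $\phi$ to the group of $F_m$, and let $a_k(m+1)=\phi(y_k)b_k$. Then
\begin{equation}\label{step}
a_{t(f)}(m)^{-1}\,\phi_m(f)\,a_k(m+1)\in C_{t(f)k}
\end{equation}
except when $f=1$ and $k=0$, in which case the left side is $1$. This gives \eqref{invariant} for $m+1$. For $k=0$ it also gives $P_m\phi_m[F_m]\subseteq A$.

Choose $l(m+1)>l(m)$ so large that each of the finitely many elements in \eqref{step} lies in $W_{t(f)k}[l(m),l(m+1))$, and in $S_j[l(m),l(m+1))$ when $t(f)=k=j$. This completes the step.

The track $\mathcal Y$ is rich by \eqref{contains}, and $X_0\subseteq A$. The levels $l(m)$ and the elements $\pi_k(m)a_k(m)$ witness that $\mathcal Y\leq\mathcal W$.
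\end{proof}

\begin{thrm}\label{nonsparse}
Assume $\ch$. There is a strongly productive idempotent on a countable torsion-free group that is not sparse.
\end{thrm}

\begin{proof}
Enumerate the subsets of $G$ as $A_\alpha$, $\alpha<\omega_1$. Build a decreasing sequence of rich tracks $\mathcal W^\alpha$, starting from $\mathcal W^0=\mathcal X$. Obtain $\mathcal W^{\alpha+1}$ by applying Lemma~\ref{ramsey} to $A_\alpha$, and use Lemma~\ref{limit} at limit stages.

The sets $W^\alpha_{00}[m,\infty)\setminus\{1\}$ form a downward directed family. By \eqref{sandwich}, the sets $X_m$ of the successor stages generate the same filter $p$. So $p$ is an ultrafilter with a base of $\fp$-sets that avoid $1$, and in particular it is nonprincipal. All tails of these $\fp$-sets belong to $p$, so $p$ is idempotent. Also $X\in p$.

Let $B\in p$. Choose $\mathcal W=\mathcal W^\alpha$, a witness $(l,a)$ for $\mathcal W\leq\mathcal X$, and a large $m$ with $W_{00}[m,\infty)\setminus\{1\}\subseteq B$. For $n>m+1$, every element of
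\[
W_{0j}(m)\,S_j[m+1,n)\,W_{j0}(n)
\]
is an element of $X$ whose letters have type $j$ at all levels in $[l(m+1),l(n))$. Such elements belong to $B$. Hence, at every sufficiently large level, $B$ has an element with a letter of type $1$ and an element with a letter of type $2$.

Now suppose that $\fp(\vec z)\subseteq X$, and that $\vec y$ is a subsequence of $\vec z$ with $\fp(\vec y)\in p$. Apply the last paragraph to $B=\fp(\vec y)$. By Lemma~\ref{noroom}, the terms of $\vec z$ omitted from $\vec y$ have bounded height. Only finitely many elements of $X$ have height below a given bound, so $\vec y$ omits only finitely many values. Therefore $p$ is not sparse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{eh} P. Erd\H os and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

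\bibitem{fb} D. J. Fern\'andez Bret\'on, \emph{Strongly summable ultrafilters, union ultrafilters, and the trivial sums property}, Canad. J. Math. \textbf{68} (2016), 44--66; arXiv:1306.5421.

\bibitem{fl} D. J. Fern\'andez Bret\'on and M. Lupini, \emph{Strongly productive ultrafilters on semigroups}, Semigroup Forum \textbf{92} (2016), 242--257; arXiv:1309.3636.

\bibitem{hj} N. Hindman and L. Legette Jones, \emph{Idempotents in $\beta S$ that are only products trivially}, New York J. Math. \textbf{20} (2014), 57--80.

\bibitem{hps} N. Hindman, I. Protasov and D. Strauss, \emph{Strongly summable ultrafilters on abelian groups}, Mat. Stud. \textbf{10} (1998), 121--132.

\bibitem{hss} N. Hindman, J. Stepr\=ans and D. Strauss, \emph{Semigroups in which all strongly summable ultrafilters are sparse}, New York J. Math. \textbf{18} (2012), 835--848.

\bibitem{hs} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech compactification}, 2nd ed., de Gruyter, 2012.

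\bibitem{kwm} I. Kapovich, R. Weidmann and A. Myasnikov, \emph{Foldings, graphs of groups and the membership problem}, Internat. J. Algebra Comput. \textbf{15} (2005), 95--128.

\bibitem{kr} P. Krautzberger, \emph{On strongly summable ultrafilters}, New York J. Math. \textbf{16} (2010), 629--649; arXiv:1006.3816.

\bibitem{ls} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{nr} J. Ne\v set\v ril and V. R\"odl, \emph{Partitions of vertices}, Comment. Math. Univ. Carolin. \textbf{17} (1976), 85--95.

\end{thebibliography}

\end{document}
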